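\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Face numbers and growth rates of max-pooling polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The linearity regions of a max-pooling layer correspond to the vertices of a Minkowski sum of simplices. For one-dimensional layers we give a single closed generating function that counts the faces of every dimension, for every window size and every stride. We also determine all face numbers for $2\times2$ windows on a $3\times n$ input. For $\nu$-dimensional layers with window side $k$ and stride $s$, we show that the growth rate per window of the number of regions is $s^\nu+\nu+O_\nu(s^{-\nu})$, uniformly in $k\ge(4\nu+1)s$.
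\end{abstract}

\maketitle

\section{Introduction}

A max-pooling layer of a convolutional neural network slides a window across an array and reports the largest entry in each position of the window. The resulting map is piecewise linear, and its number of linearity regions is a standard measure of its complexity \cite{MPCB,MRZ}. These regions correspond to the vertices of a Minkowski sum of standard simplices, with one simplex for each window. Escobar, Gallardo, Gonz\'alez Anaya, Gonz\'alez, Mont\'ufar and Morales \cite{E} used this correspondence to study the following question.

\begin{problem}\label{prob}
How many faces of each dimension does the polytope of a max-pooling layer have?
\end{problem}

For one-dimensional inputs with window size $k$ and stride $s$, they counted the facets and expressed the number of vertices through a $k\times k$ transfer matrix. Their main theorem \cite[Thm.~1.2]{E} gives the generating function of the vertices in closed form when $s\ge k/2$ and when $s$ divides $k$. They also counted the vertices for $2\times2$ windows on a $3\times n$ input. The remaining faces were left open in both settings \cite[Sec.~6.5]{E}.

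Faces of general sums of simplices have combinatorial models in terms of preposets and acyclic orientations \cite{Pos,PRW,BBM}. When the simplices are indexed by intervals, Bergeron and Pilaud \cite{BP} simplified the description of the vertices. Bastidas, G\'elinas, Pilaud, Poullot, Sack and Tzanaki \cite{BGP} characterized the preposets of all faces in that setting, and the one-dimensional polytopes of stride one appear among their examples as uniform interval polytopes.

We solve Problem~\ref{prob} for all one-dimensional layers and for the $3\times n$ input, and we estimate the number of vertices in every dimension. Throughout, we write
\[
f(P)=\sum_{\varnothing\ne F\text{ face of }P}y^{\dim F},\qquad u=1+y,\qquad [j]=\frac{u^j-1}{y}.
\]
The sum includes $F=P$. For $j\ge1$, $[j]$ is the $f$-polynomial of a simplex with $j$ vertices.

\subsection{One-dimensional input layers}
Let $P_{n,k,s}$ be the polytope of $n$ windows of size $k$ and stride $s$, and let $b_n^{(k,s)}$ be its number of vertices. If $k<s$, it is a product of simplices and $f(P_{n,k,s})=[k]^n$. Our main result covers all other parameters.

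\begin{theorem}[Theorem~\ref{thm:1d}]\label{thm:main}
Let $k\ge s\ge1$ and write $k=qs+t$ with $0\le t<s$. Put
\begin{equation}\label{eq:LUT}
L=1-[s+1]x,\qquad U=([k]-[s+1])x,\qquad T=[s-t]x^q+([s]-[s-t])x^{q+1}.
\end{equation}
Then
\[
1+\sum_{n\ge1}f(P_{n,k,s})\,x^n=\frac{L+(1-u^sx)U+(u+yU)T}{L^2+\bigl(uL-(1-x)U\bigr)T}.
\]
In particular, with $T_0=(s-t)x^q+tx^{q+1}$,
\begin{equation}\label{eq:vertices}
1+\sum_{n\ge1}b_n^{(k,s)}x^n=\frac{1+(k-2s-2)x-(k-s-1)x^2+T_0}{(1-(s+1)x)^2+\bigl(1-kx+(k-s-1)x^2\bigr)T_0}.
\end{equation}
\end{theorem}

The two closed forms of \cite{E} are the cases $q=1$ and $t=0$ of \eqref{eq:vertices}. In Corollary~\ref{cor:asymp} we deduce how fast the growth rate of $b_n^{(k,s)}$ approaches $s+1$.

\subsection{Two-dimensional input layers}
Let $Q_n$ be the polytope of the $2\times2$ windows of stride one on a $3\times n$ input.

\begin{theorem}[Theorem~\ref{thm:Q} and Corollary~\ref{cor:facets}]
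There is an explicit $5\times5$ matrix over $\mathbb Z[y]$ whose powers give $f(Q_n)$ for all $n$. For $n\ge3$, the polytope $Q_n$ has $4n^2-9n+12$ facets.
\end{theorem}

\subsection{Input layers of arbitrary dimension}
In any dimension $\nu$, the $f$-polynomials have a rational generating function when the input grows in one direction (Theorem~\ref{thm:rational}). When it grows in all directions, a layer with $N$ cubical windows of side $k$ and stride $s$ has $\mu_\nu(k,s)^{N+o(N)}$ regions, for some constant $\mu_\nu(k,s)$. Choosing a maximizer in each window gives the bound $\mu_\nu(k,s)\le k^\nu$. For large $k$ the true value is much smaller and hardly depends on $k$.

\begin{theorem}[Corollary~\ref{cor:growth}]
Fix $\nu\ge1$. As $s\to\infty$ we have $\mu_\nu(k,s)\sim s^\nu$, uniformly in $k\ge2s$. For all $s\ge1$ and $k\ge(4\nu+1)s$,
\[
\mu_\nu(k,s)=s^\nu+\nu+O_\nu(s^{-\nu}).
\]
\end{theorem}

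\subsection{Article outline}
Section~\ref{sec:back} fixes notation, and Section~\ref{sec:faces} contains two lemmas on faces of Minkowski sums. Sections~\ref{sec:1d}, \ref{sec:2d} and \ref{sec:nu} treat inputs of dimension one, two and $\nu$. Section~\ref{sec:final} says what remains open.

\section{Background and notation}\label{sec:back}

\subsection{Minkowski sums of simplices}
Let $I$ be a finite set. For nonempty $S\subseteq I$, let $\Delta_S=\operatorname{conv}\{e_p:p\in S\}\subset\R^I$. Consider $P=\sum_j\Delta_{\lambda_j}$, and regard $w\in\R^I$ as a linear functional. The face of $P$ maximizing $w$ is $P_w=\sum_j\Delta_{S_j}$, where $S_j$ is the set of $p\in\lambda_j$ at which $w_p$ is largest. The face determines the sets $S_j$ \cite[Lem.~2.1.4]{GS}, and we identify it with the list $(S_j)_j$.

For a face $F=(S_j)_j$, the set $C(F)=\{w:P_w=F\}$ is a relatively open convex cone of codimension $\dim F$. Its span consists of the $w$ that are constant on each $S_j$. Therefore
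\begin{equation}\label{eq:dim}
\dim F=\Bigl|\bigcup\nolimits_jS_j\Bigr|-c(F),
\end{equation}
where $c(F)$ is the number of connected components of the hypergraph on $\bigcup_jS_j$ with edges $S_j$.

\subsection{Max-pooling polytopes}
For $r\in\mathbb Z^\nu$, let $\lambda_r=sr+\{0,\dots,k-1\}^\nu$. For $\mathbf n=(n_1,\dots,n_\nu)$, put
\[
P_{\mathbf n,k,s}=\sum_{r:\ 0\le r_a<n_a\text{ for all }a}\Delta_{\lambda_r}.
\]
Its vertices correspond to the linearity regions of the layer $w\mapsto(\max_{p\in\lambda_r}w_p)_r$; see \cite[Sec.~2.2]{E}. The case $\nu=1$ gives $P_{n,k,s}$, and $Q_n=P_{(2,n-1),2,1}$.

Let $v_n$ be the number of vertices when all $n_a=n$. The number of vertices is submultiplicative under Minkowski sums and does not decrease when a summand is added. Hence $v_n\le v_m^{\lceil n/m\rceil^\nu}$ for all $m,n$, and so the limit
\[
\mu_\nu(k,s)=\lim_{n\to\infty}v_n^{1/n^\nu}
\]
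exists.

\section{Faces of Minkowski sums of simplices}\label{sec:faces}

\subsection{A local rule for intervals}
In dimension one, faces can be recognized from consecutive windows. For vertices this is \cite[Lem.~4.8]{E}; see \cite{BP,BGP} for general families of intervals. Given sets $S_j\subseteq\lambda_j$ for $0\le j<n$, write
\[
X_j=S_j\cap\lambda_{j+1},\qquad Y_j=S_{j+1}\cap\lambda_j\qquad(0\le j<n-1).
\]

\begin{lemma}\label{lem:local}
A list of nonempty sets $S_j\subseteq\lambda_j$ is a face of $P_{n,k,s}$ if and only if, for each $j$, we have $X_j=\varnothing$, $Y_j=\varnothing$ or $X_j=Y_j$. The dimension of this face is
\[
\sum_j(|S_j|-1)-\sum_{j:\,X_j=Y_j\ne\varnothing}(|X_j|-1).
\]
\end{lemma}

\begin{proof}
Suppose that $w$ exposes the list, and let $m_j$ be its maximum on $\lambda_j$. If $X_j$ and $Y_j$ are nonempty, then $m_j\le m_{j+1}\le m_j$. Both sets then equal $\{p\in\lambda_j\cap\lambda_{j+1}:w_p=m_j\}$.

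Conversely, assume the condition. Choose numbers $m_j$ such that $m_{j+1}-m_j$ is $0$ if $X_j=Y_j$, is $1$ if only $Y_j$ is empty, and is $-1$ if only $X_j$ is empty. We claim that
\[
p\in S_i\cap\lambda_j\quad\Longrightarrow\quad m_i\le m_j,\text{ and equality forces }p\in S_j.
\]
By symmetry we may take $j\ge i$. We use induction on $j-i$, the case $j=i$ being trivial. If $j>i$, then $p\in\lambda_{i+1}$, so $p\in X_i$. If $X_i=Y_i$, then $p\in S_{i+1}$ and $m_i=m_{i+1}$, and the induction hypothesis applies. Otherwise $Y_i=\varnothing$ and $m_i<m_{i+1}$. Any $p'\in S_{i+1}$ then lies to the right of $\lambda_i$. Thus $p<p'\le\max\lambda_j$, so $p'\in\lambda_j$, and induction gives $m_i<m_{i+1}\le m_j$. This proves the claim.

By the claim, $m_i=m_j$ whenever $S_i$ meets $S_j$. We can therefore set $w_p=m_i$ for $p\in S_i$, and give all other coordinates a value below every $m_j$. The claim shows that $w$ exposes the list.

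For the dimension, let $p\in S_i\cap S_j$ and $i<l<j$. Then $p\in\lambda_l\subseteq\lambda_i\cup\lambda_j$, so $p\in S_l$. It follows that $|\bigcup S_j|=\sum|S_j|-\sum|S_j\cap S_{j+1}|$, and that the number of components is $n$ minus the number of nonempty sets $S_j\cap S_{j+1}$. Since $S_j\cap S_{j+1}=X_j\cap Y_j$, the formula follows from \eqref{eq:dim}.
\end{proof}

\subsection{Gluing along common coordinates}
The \emph{trace} of a face $F$ on a set $O\subseteq I$ is the projection of $C(F)$ to $\R^O$. For a sum of simplices, $C(F)$ is preserved when an increasing bijection of $\R$ is applied to all coordinates. Membership in a trace thus depends only on the relative order of the coordinates. In particular, only finitely many subsets of $\R^O$ occur as traces.

\begin{lemma}\label{lem:glue}
Let $F$ and $F'$ be faces of polytopes $P\subset\R^I$ and $P'\subset\R^{I'}$, with traces $D$ and $D'$ on $O=I\cap I'$. Then $F$ and $F'$ are the summands of a face of $P+P'$ if and only if $D\cap D'\ne\varnothing$. In that case $C(F+F')=\{w:w|_I\in C(F),\ w|_{I'}\in C(F')\}$ and
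\[
\dim(F+F')=\dim F+\dim F'-|O|+\dim(\operatorname{span}D+\operatorname{span}D').
\]
\end{lemma}

\begin{proof}
The first two statements follow from $(P+P')_w=P_w+P'_w$. Since $C(F)$ and $C(F')$ are relatively open, $C(F+F')$ is open in the fiber product of their spans over $\R^O$. This fiber product has dimension $\dim C(F)+\dim C(F')-\dim(\operatorname{span}D+\operatorname{span}D')$. Now take its codimension in $\R^{I\cup I'}$.
\end{proof}

\section{One-dimensional input layers}\label{sec:1d}

In this section $k\ge s$, and $q,t,L,U,T$ are as in \eqref{eq:LUT}. Let $G=1+\sum_{n\ge1}f(P_{n,k,s})x^n$.

\begin{theorem}\label{thm:1d}
We have $G=N/D$, where
\[
N=L+(1-u^sx)U+(u+yU)T,\qquad D=L^2+\bigl(uL-(1-x)U\bigr)T.
\]
\end{theorem}

Setting $y=0$ turns $[j]$ into $j$ and gives \eqref{eq:vertices}. The coefficient of $y^d$ is the generating function of the $d$-dimensional faces.

\begin{example}
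The first pair not covered by the closed forms of \cite{E} is $(k,s)=(5,2)$. After cancelling $(1-x)^2$, formula \eqref{eq:vertices} reads
\[
\frac{1+x}{1-4x+x^2+2x^3}=1+5x+19x^2+69x^3+247x^4+\cdots.
\]
For $(k,s)=(3,1)$ and $y=1$, the theorem counts all nonempty faces:
\[
\frac{1+4x+2x^2}{1-3x-2x^2+2x^3}=1+7x+25x^2+87x^3+297x^4+\cdots.
\]
Both series agree with the tables of \cite{E}, where the count of all faces includes the empty face.
\end{example}

\subsection{Setup and preliminary tools}
We work with power series in $x$ over $\mathbb Q(y)$. Define
\begin{equation}\label{eq:omega}
\omega(X,Y)=y^{1-|X|}\one_{X=Y}+\bigl(\one_{X=\varnothing}+\one_{Y=\varnothing}-u\,\one_{X=\varnothing}\one_{Y=\varnothing}\bigr).
\end{equation}
This equals $1$ if $X$ or $Y$ is empty, $y^{1-|X|}$ if $X=Y\ne\varnothing$, and $0$ otherwise. By Lemma~\ref{lem:local}, $G$ is the sum of the weights
\begin{equation}\label{eq:weight}
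x^n\prod_jy^{|S_j|-1}\prod_j\omega(X_j,Y_j)
\end{equation}
over all $n\ge0$ and all lists of nonempty sets $S_j\subseteq\lambda_j$. Let $\widetilde G$ be the same sum with empty sets allowed. We first relate $G$ to $\widetilde G$, and then compute $\widetilde G$ with a $2\times2$ matrix. The argument is an inclusion--exclusion in the spirit of the cluster method \cite{GJ}.

\begin{lemma}\label{lem:empty}
We have $y/G=x+y/\widetilde G$.
\end{lemma}

\begin{proof}
An empty $S_j$ contributes the factor $x/y$, and the factors $\omega$ next to it equal $1$. Cutting a list at its empty entries gives $\widetilde G=\sum_{m\ge0}G\,(xG/y)^m$, which is equivalent to the statement.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let
\[
\alpha=u+\sum_{\ell\ge1}u^{s(\ell-1)+k}x^\ell,\qquad\beta=\sum_{\ell\ge0}u^{s\ell}x^\ell,\qquad\gamma=\sum_{\ell\ge0}u^{\max(0,\,s(\ell+1)-k)}x^\ell.
\]
Then
\[
\frac y{\widetilde G}=\frac{\alpha-2u\beta+u^2\gamma}{\alpha\gamma-\beta^2}-1.
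\]
\end{lemma}

\begin{proof}
Expand each factor $\omega$ in \eqref{eq:weight} by \eqref{eq:omega}. Join the windows $j$ and $j+1$ whenever the first term is selected. This divides the windows into blocks of consecutive windows.

Inside a block $\lambda_i,\dots,\lambda_{i+\ell-1}$ we have $X_j=Y_j$ throughout. The windows containing a given point are consecutive, so this says that $S_j=S\cap\lambda_j$ for a unique subset $S$ of the union of the block. Since $|S|=\sum|S_j|-\sum|X_j|$, the block has weight $x^\ell y^{|S|-1}$.

The other three terms of \eqref{eq:omega} restrict the ends of the blocks. Call an end \emph{closed} if $S$ is required to avoid the adjacent window outside the block, and \emph{open} otherwise. The two outermost ends are open. In the order (open, closed), the weights of two facing ends form the matrix
\[
W=\begin{pmatrix}0&1\\1&-u\end{pmatrix}.
\]
With zero, one or two closed ends, the number of points available to $S$ is $s(\ell-1)+k$, $s\ell$ or $\max(0,s(\ell+1)-k)$, respectively. Summing over $S$ and $\ell\ge1$, the blocks are counted according to their two ends by
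\[
M=\begin{pmatrix}A&B\\B&C\end{pmatrix}=\frac1y\begin{pmatrix}\alpha-u&\beta-1\\\beta-1&\gamma-1\end{pmatrix}.
\]
Consequently
\[
\widetilde G=1+\bigl(M(I-WM)^{-1}\bigr)_{11}=1+\frac{A+u(AC-B^2)}{d},\qquad d=(1-B)^2+(u-A)C,
\]
where $d=\det(I-WM)$. Using $u=1+y$, we find
\begin{align*}
y\,d\,\widetilde G&=(u+yA)(1+yC)-(1+yB)^2=\alpha\gamma-\beta^2,\\
y^2d&=(u-\beta)^2+(u^2-\alpha)(\gamma-1)=(\alpha-2u\beta+u^2\gamma)-(\alpha\gamma-\beta^2).
\end{align*}
Dividing the second identity by the first proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1d}}
Put $\xi=1-x$ and $\zeta=1-u^sx$, so that $u\zeta-\xi=yL$. Summing geometric series gives
\[
\alpha=\frac{u+yU}{\zeta},\qquad\beta=\frac1\zeta,\qquad\gamma=\frac{1-x^q}{\xi}+\frac{u^{s-t}x^q}{\zeta}=\frac{\zeta+yT}{\xi\zeta}.
\]
Hence
\begin{align*}
\xi\zeta\,(\alpha-2u\beta+u^2\gamma)&=y\xi U+u(u\zeta-\xi)+yu^2T=y\,(\xi U+uL+u^2T),\\
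\xi\zeta^2(\alpha\gamma-\beta^2)&=(u+yU)(\zeta+yT)-\xi=yN.
\end{align*}
By Lemmas~\ref{lem:empty} and~\ref{lem:blocks}, and since $N=L+\zeta U+(u+yU)T$,
\[
\frac{yN}{G}=-\xi N+\zeta(\xi U+uL+u^2T)=(u\zeta-\xi)(L+uT)-y\xi UT=yD.
\]
Thus $G=N/D$.\qed

\subsection{Asymptotics of the number of vertices}

\begin{corollary}\label{cor:asymp}
If $k>s+1$, then $\mu=\mu_1(k,s)$ exceeds $s+1$ and is the largest real root of
\begin{equation}\label{eq:mu}
\mu^{q+1}(\mu-s-1)^2=\bigl((s-t)\mu+t\bigr)\bigl(k\mu-\mu^2-k+s+1\bigr).
\end{equation}
As $k\to\infty$, uniformly in $1\le s\le k/2$,
\[
\mu_1(k,s)-(s+1)\sim s\sqrt{\frac{(k-s-1)(s+1-t)}{(s+1)^{q+1}}}.
\]
\end{corollary}

\begin{proof}
Set $y=0$. Then $N=L+(1-x)U+T$ is positive on $[0,1/(s+1)]$. The denominator $D$ equals $1$ at $x=0$ and equals $-(1-x)UT<0$ at $x=1/(s+1)$. So the smallest positive zero of $D$ lies in this interval and is a pole of $G$. The radius of convergence of a series with nonnegative coefficients is a singularity, by Pringsheim's theorem \cite[Thm.~IV.6]{FS}. This zero is therefore $1/\mu$, and $D(1/\mu)=0$ is \eqref{eq:mu}.

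Let $\delta=\mu-s-1>0$ and $q\ge2$. The two factors on the right of \eqref{eq:mu} are
\[
s(s+1-t)+(s-t)\delta\qquad\text{and}\qquad(k-s-1-\delta)(s+\delta)-\delta.
\]
They are at most $s\mu$ and $k\mu$, so $\delta^2\le sk\mu^{1-q}\le(q+1)s^2(s+1)^{1-q}$. Hence $q\delta/s\to0$ as $k\to\infty$. It follows that $\mu^{q+1}\sim(s+1)^{q+1}$, and that the two factors are asymptotic to $s(s+1-t)$ and $(k-s-1)s$.
\end{proof}

For example, if $k=qs$ with $q\ge2$ fixed, then $\mu_1-s-1\sim\sqrt{q-1}\,s^{(3-q)/2}$. The excess over $s+1$ is unbounded for $q=2$, has a positive limit for $q=3$, and tends to zero for $q\ge4$. This accounts for the changes of regime seen numerically in \cite[Sec.~4.4]{E}.

\section{Two-dimensional input layers}\label{sec:2d}

Let $v=u+1$, and let $Q_1$ be a point in $\R^3$.

\begin{theorem}\label{thm:Q}
For $n\ge1$,
\[
f(Q_n)=\begin{pmatrix}1&2v&v^2&2u^2&u^2+u+1\end{pmatrix}K^{n-1}\begin{pmatrix}1&0&0&0&0\end{pmatrix}^{\mathsf T},
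\]
where
\[
K=\begin{pmatrix}
v^2&2v^2&v^2&2uv&u^2+3u+1\\
u^2&2u^2+u&uv&u^3+u^2-u&u^2\\
u^2&4u^2&4u^2&2u^3&u^2+3u-1\\
u^2&3u^2&2u^2&u^2v&2u^2+2u-1\\
yu^2&2yu^2&yu^2&0&y(u^2+u-1)
\end{pmatrix}.
\]
\end{theorem}

\begin{example}
At $y=0$ we obtain $14,150,1536,15594$ for $n=2,3,4,5$, as in \cite[Thm.~1.4]{E}. The numbers of faces of $Q_3$ of dimensions $0,\dots,8$ are $150$, $692$, $1432$, $1705$, $1256$, $574$, $154$, $21$, $1$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:Q}}
Write $a,b,c$ for the top, middle and bottom coordinates of a functional on the last column. Let $Z_n=\sum_Fy^{\dim F}\langle D_F\rangle$ be the formal sum, over the faces of $Q_n$, of their traces $D_F$ on that column. We use the following formal sums. In $z_3$ and $z_5$, each cone has weight $y$ to the power of its codimension.
\begin{itemize}
\item $z_1=\langle\R^3\rangle$.
\item $z_2=z_2^\top+z_2^\bot$, where $z_2^\top=\langle a>b\rangle+\langle a<b\rangle+y\langle a=b\rangle$.
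\item $z_3$ is the sum of the nine cones given by the signs of $a-b$ and $b-c$.
\item $z_4=z_4^\top+z_4^\bot$, where $z_4^\top=\langle a>b,\,a>c\rangle+y\langle a>b>c\rangle+y\langle a>c>b\rangle+y^2\langle a>b=c\rangle$.
\item $z_5$ is the sum of the seven cones given by which of $a,b,c$ are largest.
\end{itemize}
Here $z_i^\bot$ is the mirror image of $z_i^\top$ under $a\leftrightarrow c$. We have $Z_1=z_1$. We show that if $Z_n$ is a combination of $z_1,\dots,z_5$, then so is $Z_{n+1}$, and that its coefficient vector is obtained by applying $K$.

The polytope $Q_{n+1}$ has a new column $(a',b',c')$ and two new windows, top and bottom. Denote the maxima on these windows by $m^\top$ and $m^\bot$. For a face $F$ of $Q_{n+1}$, call a new window \emph{anchored} if its maximum is attained in the old column $(a,b,c)$. Drop the unanchored new windows and delete the new column from the anchored ones. This leaves a face $F^\circ$ of the sum of $Q_n$ and one segment for each anchored window.

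The conditions defining $C(F)$ fall into two groups.
\begin{enumerate}
\item The old coordinates lie in $C(F^\circ)$. Moreover $m^\top=\max(a,b)$ if the top window is anchored and $m^\top>\max(a,b)$ otherwise, and similarly for $m^\bot$ and $\max(b,c)$.
\item We have $a',b'\le m^\top$ and $b',c'\le m^\bot$, with equality exactly on prescribed sets $X^\top$ and $X^\bot$ of new points. The set of an unanchored window must be nonempty.
\end{enumerate}
The pairs $(m^\top,m^\bot)$ allowed by (1) form a relatively open convex cone that is invariant under translation along $(1,1)$. It is therefore the plane, an open half-plane or the diagonal. Since the maximum of an unanchored window can be raised freely, $F^\circ$ has one of the six types in the table below, or is the mirror image of type 2, 3 or 5.
\[
\begin{array}{c|l|l|l|ccccc}
i&\text{anchored}&\text{pairs}&\text{contribution}&h_i(z_1)&h_i(z_2)&h_i(z_3)&h_i(z_4)&h_i(z_5)\\\hline
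1&\text{none}&\text{all}&z_3&1&2v&v^2&2u^2&u^2+u+1\\
2&\text{top}&\text{all}&z_2^\bot+yz_3&1&u+2&v&u^2&1\\
3&\text{top}&m^\top<m^\bot&z_4^\bot&u&u^2+2u&uv&uv&u^2+2u\\
4&\text{both}&\text{all}&z_1+yz_2+y^2z_3&1&2&1&0&0\\
5&\text{both}&m^\top<m^\bot&z_1+yz_2^\top+yz_4^\bot&u&2u&u&uv&v\\
6&\text{both}&m^\top=m^\bot&z_1+yz_5&u^2&2u^2&u^2&0&u^2+u-1
\end{array}
\]

\emph{The contributions.} The fourth column lists $\sum y^{\dim F-\dim F^\circ}\langle D_F\rangle$ over the faces $F$ that give a fixed $F^\circ$, with primes dropped. The maximizers of the two new windows lie in the same component of $F^\circ$ exactly in type 6. By \eqref{eq:dim}, $\dim F-\dim F^\circ$ equals $|X^\top\cup X^\bot|$ in type 6. In the other types it equals $|X^\top|+|X^\bot|$ minus the number of unanchored windows.

In types 1, 2 and 4, every choice of $X^\top$ and $X^\bot$ that is nonempty on the unanchored windows occurs. Up to the indicated powers of $y$, two nonempty sets give $z_3$, one nonempty set gives $z_2^\top$ or $z_2^\bot$, and two empty sets give $z_1$. In types 3 and 5 we have $b'\le m^\top<m^\bot$, so $X^\bot\subseteq\{c'\}$. If $X^\bot=\{c'\}$, the four choices of $X^\top$ give the four terms of $z_4^\bot$. If $X^\bot=\varnothing$, which is possible only in type 5, they give $z_1+yz_2^\top$. In type 6, any subset of the new column can attain the common maximum, which gives $z_1+yz_5$.

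\emph{The weights.} Consider a face of $Q_n$ with trace $D$. Cut $D$ by the sign of $a-b$ if the top window is anchored, and by the sign of $b-c$ if the bottom window is anchored. By Lemma~\ref{lem:glue}, the faces $F^\circ$ arising from this face correspond to the nonempty pieces $D'$, and the dimension increases by $\dim D-\dim D'$.

Put $\phi=\max(a,b)-\max(b,c)$. When only the top window is anchored, a piece has type 2 if $\phi$ is positive somewhere on it, and type 3 otherwise. When both are anchored, it has type 4, 5 or 6 according as $\phi$ takes both signs on it, is negative, or is zero. So the total weight $\sum y^{\dim F^\circ}$ of type $i$ is a linear function $h_i$ of $Z_n$. The function $h_1$ is the sum of all coefficients, and the other values in the table are obtained as follows.
\begin{itemize}
\item Cutting by $a-b$ turns $z_1$ and $z_2^\top$ into $z_2^\top$, and turns $z_2^\bot$ and $z_3$ into $z_3$. The pieces of type 2 are those with $a>b$. They have weight $1$ out of $v$ in $z_2^\top$, and $v$ out of $v^2$ in $z_3$.
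\item Cutting by both signs turns each of $z_1,z_2^\top,z_2^\bot,z_3$ into $z_3$. There $\langle a>b<c\rangle$ has type 4, the cones $\langle a<b<c\rangle$ and $\langle a=b<c\rangle$ have type 5, and the four cones in which $b$ is largest have type 6.
\item We have $\phi>0$ on $z_4^\top$, which has weight $u^2$ and is not cut by $a-b$. We have $\phi<0$ on $z_4^\bot$, where only the first cone is cut. The resulting weight is $v+yv=uv$.
\item In $z_5$, we have $\phi>0$ on $\langle a>b,\,a>c\rangle$, which is not cut by $a-b$. We have $\phi<0$ on its mirror image, which is cut into pieces of total weight $v$. The other five cones are not cut, have $\phi=0$, and have total weight $u^2+u-1$.
\end{itemize}

Since $Z_n$ is mirror symmetric, mirror types have equal weights. Adding all contributions, with $h_i=h_i(Z_n)$, we get
\[
Z_{n+1}=(h_4+2h_5+h_6)z_1+(h_2+yh_4+yh_5)z_2+(h_1+2yh_2+y^2h_4)z_3+(h_3+yh_5)z_4+yh_6z_5.
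\]
Substituting the values from the table gives the five rows of $K$. Finally, $f(Q_n)=h_1(Z_n)$.\qed

\subsection{Number of facets}

\begin{corollary}\label{cor:facets}
For $n\ge3$, the polytope $Q_n$ has $4n^2-9n+12$ facets.
\end{corollary}

\begin{proof}
Regard the entries of $K^{n-1}(1,0,0,0,0)^{\mathsf T}$ as polynomials in $u$. By induction on $n\ge2$, the first four have degree at most $3n-4$, and the fifth is monic of degree $3n-3$. Let $\ell_n=(\ell_{n,1},\dots,\ell_{n,5})$ be their coefficients of $u^{3n-4}$. Then $\ell_2=(1,1,1,1,-1)$ and
\[
\ell_{n+1}=(1,\ \ell_{n,4}+1,\ 2\ell_{n,4}+1,\ \ell_{n,4}+2,\ \ell_{n,1}+2\ell_{n,2}+\ell_{n,3}+\ell_{n,5}).
\]
For $n\ge3$ this gives $\ell_n=(1,\,2n-4,\,4n-9,\,2n-3,\,4n^2-20n+27)$. Therefore
\[
f(Q_n)=u^{3n-1}+(\ell_{n,3}+2\ell_{n,4}+\ell_{n,5}+1)u^{3n-2}+\cdots=u^{3n-1}+(4n^2-12n+13)u^{3n-2}+\cdots.
\]
The coefficient of $y^{3n-2}$ is $4n^2-9n+12$.
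\end{proof}

For $n=3,4,5$ these are the values $21,40,67$ computed in \cite[Sec.~6.5]{E}.

\section{Input layers of arbitrary dimension}\label{sec:nu}

In this section we assume $k>s$, since otherwise the windows are disjoint. The first result is a transfer-matrix argument, and its proof applies equally to rectangular windows.

\begin{theorem}\label{thm:rational}
For fixed $k,s,n_1,\dots,n_{\nu-1}$, the series $\sum_{n\ge1}f(P_{(n_1,\dots,n_{\nu-1},n),k,s})\,x^n$ is a rational function of $x$ and $y$.
\end{theorem}

\begin{proof}
The $(n+1)$st polytope is the sum of the $n$th and a translate $P'$ of the first. The two summands share the set $O_n$ of points in the last $k-s$ slices of the $n$th input, and $O_{n+1}$ is contained in the coordinate set of $P'$. Identify all the sets $O_n$ by translation.

Let $F$ be a face of the $n$th polytope and $F'$ a face of $P'$. By Lemma~\ref{lem:glue}, the trace of $F$ on $O_n$ and the face $F'$ determine whether they form a face. If they do, the same data determine $\dim(F+F')-\dim F$ and the trace of $F+F'$ on $O_{n+1}$. There are finitely many traces. So the vector that counts faces by trace, with weights $y^{\dim F}$, is multiplied at each step by a fixed finite matrix over $\mathbb Z[y]$.
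\end{proof}

We now let all sides of the input grow.

\begin{theorem}\label{thm:growth}
Let $q=\lfloor k/s\rfloor\ge2$ and $\sigma=s^\nu$. Then
\[
\max\Bigl\{\sigma+1,\ \sigma+\nu-\frac{2\nu^3(\nu+1)}{\sigma}\Bigr\}\le\mu_\nu(k,s)\le(\sigma+\nu)(1+\theta)^\nu,\qquad\theta=\frac{2(q+1)^{\nu+1}}{(\sigma+\nu)^{(q-1)/(2\nu)}}.
\]
\end{theorem}

\begin{corollary}\label{cor:growth}
Fix $\nu\ge1$.
\begin{enumerate}
\item As $s\to\infty$, $\mu_\nu(k,s)\sim s^\nu$ uniformly in $k\ge2s$.
\item For $k\ge(4\nu+1)s$, $\mu_\nu(k,s)=s^\nu+\nu+O_\nu(s^{-\nu})$.
\item For fixed $s$ and $k\to\infty$, $s^\nu+1\le\mu_\nu(k,s)\le s^\nu+\nu+o(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\sigma+\nu\ge2$, exponential decay in $q$ absorbs the factor $(q+1)^{\nu+1}$. Thus $\theta=O_\nu(s^{-1/2})$ for $q\ge2$, and $\theta=O_\nu(s^{-2\nu})$ for $q\ge4\nu+1$. Also $\theta\to0$ as $q\to\infty$.
\end{proof}

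For $\nu=1$, Corollary~\ref{cor:asymp} shows that the threshold $5s$ in (2) cannot be lowered to $4s$.

In the proofs below we identify a window $\lambda_r$ with its index $r\in R=\{0,\dots,n-1\}^\nu$. A vertex is given by the map $r\mapsto p(r)$ that sends each window to its maximizer. We call $p(r)$ the \emph{label} of $r$.

\subsection{Proof of the lower bounds}
Let $B_r=sr+\{k-s,\dots,k-1\}^\nu$. These cubes are pairwise disjoint and have $\sigma$ points each. The cube $B_r$ meets $\lambda_{r'}$ only if $r\le r'$ coordinatewise. Since $k\ge2s$, we have $B_{r-e_a}\subseteq\lambda_r$ for every direction $a$.

Add the windows in lexicographic order. When $\lambda_r$ is added, $B_r$ meets no earlier window. Each existing vertex then extends in at least $\sigma+1$ ways: we may make any one coordinate in $B_r$ very large, or make all of them very small. This proves
\begin{equation}\label{eq:lower}
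v_n\ge(\sigma+1)^{n^\nu}.
\end{equation}

For the second bound, let $H$ be the graph on $\{1,\dots,n-1\}^\nu$ that joins points at $\ell_1$-distance $1$ or $2$. Its degrees are at most $d=2\nu(\nu+1)$. Choose an independent set $J$ of $H$, a direction $a(r)$ for each $r\in J$, and a point $p_r\in B_r$ for each $r\in R\setminus J$. Give $p_r$ the value $1+\sum_ar_a$, increased by $1/2$ if $r=r'-e_{a(r')}$ for some $r'\in J$. Give all other points the value $0$.

A window $r\notin J$ then has the unique maximizer $p_r$. In a window $r\in J$, the largest values occur at the points $p_{r-e_a}$. By independence, only $p_{r-e_{a(r)}}$ among them was increased, so it is the unique maximizer. Different choices thus give different vertices, and
\[
v_n\ge\sigma^{n^\nu}I_H(\nu/\sigma),\qquad I_H(z)=\sum_{J\text{ independent}}z^{|J|}.
\]
For a vertex $h$ of $H$, let $H'$ be obtained by deleting $h$ and its neighbors. For $z>0$ we have $I_H=I_{H-h}+zI_{H'}$ and $I_{H-h}\le(1+z)^dI_{H'}$. Deleting the vertices one at a time gives $I_H(z)\ge(1+z(1+z)^{-d})^{(n-1)^\nu}$. Hence
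\[
\mu_\nu(k,s)\ge\sigma+\nu(1+\nu/\sigma)^{-d}\ge\sigma+\nu-d\nu^2/\sigma.
\]
\qed

\subsection{Proof of the upper bound}
We bound $v_n$ by encoding each vertex, as is done for range maximum queries in \cite{Gol}. For each vertex, fix a functional $w$ with distinct coordinates that exposes it. Call $w_{p(r)}$ the \emph{height} of $r$. If $r'$ is lower than $r$, then $p(r)\notin\lambda_{r'}$. For any point $p$, the set of $r\in\mathbb Z^\nu$ with $p\in\lambda_r$ is a box $\prod_a[l_a(p),h_a(p)]$, each side of which contains $q$ or $q+1$ integers.

Each of the $\nu n^{\nu-1}$ axis-parallel lines of $R$ splits into \emph{plateaus}, that is, maximal runs of windows with the same label. Consider a plateau with label $p$ on a line in direction $a$. If it has a lower neighbor on the left, it starts at $l_a(p)$. If it has a lower neighbor on the right, it ends at $h_a(p)$. Call the plateau \emph{full} if it runs from $l_a(p)$ to $h_a(p)$, and a \emph{valley} if it has no lower neighbor on the line. Call it \emph{special} if it is full or a valley.

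A nonspecial plateau has exactly one lower neighbor. We give it the sign $+1$ if this neighbor is on the left and $-1$ otherwise. Two adjacent nonspecial plateaus have the same sign, as one sees by comparing their heights. Between two valleys on a line, a highest plateau has two lower neighbors and so is full. Thus a line with $i$ special plateaus has at least $(i-1)/2$ full ones.

The \emph{skeleton} of a vertex records, on every line, the positions of the special plateaus and the signs of the stretches that remain. On a line with $i$ special plateaus there are at most
\begin{equation}\label{eq:skel}
\binom ni(q+1)^i\,2^{i+1}
\end{equation}
possibilities.

Call a window \emph{special} if it lies in a special plateau in some direction. A nonspecial window $r$ has a sign $\epsilon_a$ in each direction $a$, and its \emph{predecessors} are the windows $r-\epsilon_ae_a$. It is a \emph{corner} if no predecessor contains $p(r)$. In that case $p(r)$ lies in a cube of $\sigma$ points determined by $r$ and its signs. A \emph{step} moves from a nonspecial window to a predecessor with the same label.

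\begin{lemma}\label{lem:steps}
From every window, some sequence of steps leads to a special window or a corner.
\end{lemma}

\begin{proof}
Let $p$ be the label. For $a=1,\dots,\nu$ in turn, step in direction $a$ until reaching the end of the plateau that adjoins its lower neighbor. Stop if a special window is met. Otherwise we arrive at a nonspecial window $r$ with $r_a\in\{l_a(p),h_a(p)\}$ for all $a$.

If $\epsilon_a=+1$ at $r$, then the plateau of $r$ in direction $a$ starts at $l_a(p)$. It is not full, so it does not reach $h_a(p)$. Hence $r_a=l_a(p)$ and $p\notin\lambda_{r-e_a}$. The case $\epsilon_a=-1$ is symmetric, so $r$ is a corner.
\end{proof}

Put $\beta=\sigma+\nu$ and $\kappa=(q-1)/(2\nu)$. Fix a skeleton that occurs, and let $i_\ell$ be the number of special plateaus on the line $\ell$. Suppose that there are $S$ special windows. Merge two of them whenever they share a special plateau, and let $E$ be the number of resulting classes. Labels are constant on classes, and $E\le\sum_\ell i_\ell$.

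The special plateaus in any one direction are disjoint, and each full one has at least $q$ windows. So $S-E$ is at least $q-1$ times the number of full plateaus in that direction. Averaging over the directions gives
\begin{equation}\label{eq:save}
S-E\ge\kappa\sum_\ell(i_\ell-1).
\end{equation}

To encode a vertex with this skeleton, record the label of each class. There are at most $k^\nu\le(q+1)^\nu\beta$ choices for each class. For every nonspecial window record one of $\beta$ symbols: its label if it is a corner, and otherwise the direction of the first step in a shortest sequence as in Lemma~\ref{lem:steps}. Induction on the length of that sequence shows that these data determine all labels. By \eqref{eq:save}, the number of vertices with this skeleton is at most
\[
(q+1)^{\nu E}\beta^{\,n^\nu-S+E}\le\beta^{n^\nu}\prod_\ell(q+1)^{\nu i_\ell}\beta^{-\kappa(i_\ell-1)}.
\]
Summing over skeletons with \eqref{eq:skel} and the binomial theorem, we obtain
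\[
v_n\le\beta^{n^\nu}\bigl(2\beta^\kappa(1+\theta)^n\bigr)^{\nu n^{\nu-1}}.
\]
Taking $n^\nu$th roots and letting $n\to\infty$ completes the proof of Theorem~\ref{thm:growth}.\qed

\section{Final remarks}\label{sec:final}

\subsection{Rationality in several directions}
Theorem~\ref{thm:rational} does not extend to two growing directions. The proof of \eqref{eq:lower} shows that, for $k>s$, the polytope $P_{(n_1,n_2),k,s}$ has at least $2^{n_1n_2}$ vertices. The bivariate generating function of these numbers converges in no neighborhood of the origin, so it is not rational.

\subsection{The exact growth rate}
For $\nu\ge2$ we have not solved Problem~\ref{prob} in full. We have no exact formula for $\mu_\nu(k,s)$ when the windows overlap, and Theorem~\ref{thm:growth} does not cover $s<k<2s$. For fixed $s$, we do not know whether $\mu_\nu(k,s)$ converges as $k\to\infty$. Corollary~\ref{cor:growth} only confines its limit points to $[s^\nu+1,s^\nu+\nu]$. For images pooled with stride one, this interval is $[2,3]$.

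\end{document}
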